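# A short proof of the convergence rate of the truncated BTZ scheme for quadratic BSDEs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chassagneux and Richou proved that a truncated Bouchard–Touzi–Zhang scheme converges with any order less than $1/2$ for Markovian BSDEs with a quadratic generator and a bounded Lipschitz terminal condition. We give a short and elementary proof of their theorem, which yields the order $1/2$ itself. We first control the gradient of the scheme by means of a single Lyapunov sequence. We deduce that the interpolated scheme solves the quadratic BSDE up to a perturbation of order $1/2$, and we conclude with Itô's formula.

## 1. Introduction

The subject of this paper is the time discretization of backward stochastic differential equations (BSDEs) whose generator grows quadratically in $z$. Nonlinear BSDEs were solved by Pardoux and Peng [11] for Lipschitz generators, and by Kobylanski [9] in the quadratic case. We consider the Markovian system

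$$X_t=x+\int_0^t b(X_s)\,ds+\int_0^t\sigma(X_s)\,dW_s,\tag{1.1}$$

$$Y_t=g(X_T)+\int_t^T f(X_s,Y_s,Z_s)\,ds-\int_t^T Z_s\,dW_s,\tag{1.2}$$

where $W$ is a $d$-dimensional Brownian motion with augmented filtration $(\mathcal F_t)_{0\le t\le T}$. The functions $b:\mathbb R^d\to\mathbb R^d$, $\sigma:\mathbb R^d\to\mathbb R^{d\times d}$ and $g:\mathbb R^d\to\mathbb R$ are $K$-Lipschitz, and $g$ is bounded. The generator $f:\mathbb R^d\times\mathbb R\times\mathbb R^{1\times d}\to\mathbb R$ satisfies

$$\begin{aligned}|f(x,y,z)-f(x',y',z')|&\le K(|x-x'|+|y-y'|)+L(1+|z|+|z'|)|z-z'|,\\ |f(x,y,z)|&\le L(1+|y|+|z|^2).\end{aligned}\tag{1.3}$$

These are the assumptions of [6]. In particular, $\sigma$ may be unbounded and degenerate.

### 1.1. Known results on the time discretization of quadratic BSDEs

For Lipschitz generators, the scheme of Bouchard and Touzi [4] and Zhang [14], known as the BTZ scheme, has a squared error of the order of the time step $h$. In the quadratic case one has $|Z_t|\le C(1+|X_t|)$, and $Z$ is bounded when $\sigma$ is bounded; see Richou [12]. The case of bounded $\sigma$ therefore reduces to the Lipschitz one. For unbounded $\sigma$, one can truncate the generator, as do Imkeller and dos Reis [7]. However, the constants of the Lipschitz theory grow exponentially with the truncation level, and only a logarithmic rate follows.

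Chassagneux and Richou [6, Theorem 1.1] overcame this obstacle and obtained a squared error of order $h^{1-\eta}$ for every $\eta>0$. Their proof has three parts.

- The solution is replaced by that of a truncated BSDE, using the estimates of [7, 12].
- The scheme is shown to be stable. This requires a discrete BMO estimate, a change of measure, and a reverse Hölder inequality for martingales with jumps, with constants uniform in the grid.
- The truncated solution is inserted into the scheme. The resulting error is controlled by a version of Zhang's path regularity theorem under the new measure.

Likibi Pellat, Che Fonka and Menoukeu Pamen [10] follow the same plan for singular drifts. They also report that Zhou's PhD thesis, which we have not consulted, reaches the order $1/2$ for a modified explicit scheme, again through path regularity. Sun, Liang and Tang [13] use a continuous-time stability estimate, proved with BMO techniques, to analyze a scheme for reflected quadratic BSDEs with deterministic $\sigma$.

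### 1.2. Main result of the paper

For each $n$, let $\pi=\{0=t_0<\dots<t_n=T\}$ be a grid. Set $h_i=t_{i+1}-t_i$, $h=\max_ih_i$ and $\Delta W_i=W_{t_{i+1}}-W_{t_i}$. We assume that

$$nh\le C\qquad\text{and}\qquad Kh<1.$$

The letter $C$ denotes constants independent of $n$, and $C_p$ may also depend on $p$. We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$, $\mathbb E_t$ for $\mathbb E[\,\cdot\,|\mathcal F_t]$, and $\mathbb E_i$ for $\mathbb E_{t_i}$.

Fix any $\rho>0$. Let $\varphi_N$ be the projection onto the ball $\{|z|\le\rho N\}$, and set $f_N(x,y,z)=f(x,y,\varphi_N(z))$. Let $w_i$ be the row vector with coordinates

$$w_i^k=(-R\sqrt{h_i})\vee\Delta W_i^k\wedge(R\sqrt{h_i}),\qquad 1\le k\le d.$$

In the notation of [6], $w_i=h_iH_i^R$.

**Definition 1.1.** The Euler scheme is given by $X_0^\pi=x$ and $X^\pi_{i+1}=X_i^\pi+h_ib(X_i^\pi)+\sigma(X_i^\pi)\Delta W_i$. The truncated BTZ scheme is given by $Y_n^\pi=g(X_n^\pi)$ and, for $i<n$,

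$$Y_i^\pi=\mathbb E_i[Y^\pi_{i+1}]+h_if_N(X_i^\pi,Y_i^\pi,Z_i^\pi),\qquad h_iZ_i^\pi=\mathbb E_i[Y^\pi_{i+1}w_i].\tag{1.4}$$

Since $f_N$ is Lipschitz and $Kh<1$, this determines square integrable random variables.

**Theorem 1.1.** *Let $\alpha\in(0,1/2)$, $N=n^\alpha$ and $R=\log n$. Then*

$$\mathbb E\Big[\max_{0\le i\le n}|Y_{t_i}-Y_i^\pi|^2\Big]+\mathbb E\Big[\sum_{i=0}^{n-1}\int_{t_i}^{t_{i+1}}|Z_s-Z_i^\pi|^2\,ds\Big]\le C_\alpha h.$$

As $h\le T^\eta h^{1-\eta}$, this contains Theorem 1.1 of [6]. The lower bound on the steps $h_i$ assumed there is not needed.

The proof in [6] combines the stability of the scheme with the regularity of the solution. We exchange the two roles, and combine *the regularity of the scheme* with *the stability of the equation*. Both tasks become easier. The scheme is a finite composition of Gaussian integrals, so it can be differentiated by the chain rule, while Itô's formula is available for the equation. We use neither the truncated BSDE nor the theory of BMO martingales. About the solution of (1.2), we only need that $Y$ is bounded and $Z$ is square integrable.

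Several ingredients have earlier sources. The positivity of the weights in Section 2.1, and its use to bound $Y^\pi$, come from [6]. Weighting a gradient by a function of the solution is Bernstein's method. Deriving regularity from the martingale increments of a gradient is the idea of Zhang's theorem [14]. The interpolation of the scheme appears in [4, 14], and measuring an approximation by its residual is the principle of a posteriori estimates, such as those of Bender and Steiner [3]. Exponential test functions and high powers of a difference are used by Barles and Murat [2] and by Kobylanski [9].

Section 2 contains the estimates on the scheme and the stability result. Section 3 combines them to prove Theorem 1.1.

## 2. Preliminary results

Besides basic stochastic calculus, we use two classical facts. First, (1.2) has a solution such that $Y$ is continuous and bounded and $\mathbb E\int_0^T|Z_s|^2ds<\infty$; see [9]. Its uniqueness follows from Proposition 2.3 below. Second, the Euler scheme satisfies, for all $p\ge1$, $i<n$ and $s\in[t_i,t_{i+1}]$,

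$$\Big\|\max_j|X_j^\pi|\Big\|_p\le C_p,\qquad\|X_s-X_i^\pi\|_p+\|X_T-X_n^\pi\|_p\le C_p\sqrt h;\tag{2.1}$$

see [8]. Here $C_p$ depends on $b$ and $\sigma$ only through $K$ and a bound on $|b(0)|+|\sigma(0)|$.

From now on $N=n^\alpha$ and $R=\log n$, and constants may depend on $\alpha$. Matrices carry the operator norm.

### 2.1. A priori estimates for the scheme

In order to differentiate the scheme, we smooth its coefficients. For $\varepsilon\in(0,1]$, let $b_\varepsilon,\sigma_\varepsilon,g_\varepsilon,F$ be the convolutions of $b,\sigma,g,f_N$ with smooth probability densities supported in the centered ball of radius $\varepsilon$. Set $\Gamma(z)=1+|\varphi_N(z)|$ and $\Lambda=3L$. Since $\varphi_N$ is $1$-Lipschitz, (1.3) gives

$$|\nabla_xF|\le K,\quad|\partial_yF|\le K,\quad|\nabla_zF|\le\Lambda\Gamma(z),\quad|F|\le\Lambda\big(|y|+\Gamma(z)^2\big).\tag{2.2}$$

We denote by $(X_i,Y_i,Z_i)$ the scheme of Definition 1.1 with these coefficients, and we set $\Gamma_i=\Gamma(Z_i)$. No constant below depends on $\varepsilon$, and neither does the meaning of "$n$ large".

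The coordinates of $w_i$ are independent and symmetric. Hence $\mathbb E_i[w_i]=0$, and $\mathbb E_i|\theta\cdot w_i|^2\le h_i|\theta|^2$ for every $\mathcal F_{t_i}$-measurable vector $\theta$. Moreover, because $\alpha<1/2$,

$$\Gamma_i|w_i|\le(1+\rho N)R\sqrt{dh}\longrightarrow0\qquad\text{as }n\to\infty.\tag{2.3}$$

**Definition 2.1.** A *weight at step $i$* is a random variable $q=1+\gamma\cdot w_i$, where $\gamma$ is $\mathcal F_{t_i}$-measurable and $|\gamma|\le\Lambda\Gamma_i$.

For $n$ large, we have $(K+\Lambda)h\le1/2$, and every weight satisfies

$$\tfrac12\le q\le\tfrac32,\qquad\mathbb E_i[q]=1,\qquad\mathbb E_i|q-1|^2\le\Lambda^2h_i\Gamma_i^2.\tag{2.4}$$

The next result provides one Lyapunov sequence that serves for all weights.

**Proposition 2.1.** *There are constants $m$ and $B$ such that the following holds for $n$ large.*

*(i) $|Y_i|\le m$ for all $i$.*

*(ii) There is an adapted sequence $(S_i)$ with values in $[1,B]$ such that, for all $i<n$ and every weight $q$ at step $i$,*

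$$\mathbb E_i[qS_{i+1}]\le S_i-h_i\Gamma_i^2.\tag{2.5}$$

*Proof.* 1. The vector $\gamma=\int_0^1\nabla_zF(X_i,Y_i,sZ_i)\,ds$ defines a weight $q$, and the scheme reads

$$Y_i=\mathbb E_i[qY_{i+1}]+h_iF(X_i,Y_i,0).$$

Hence $(1-\Lambda h_i)(1+|Y_i|)\le1+\|Y_{i+1}\|_\infty$. This proves (i) with $m=(1+\sup|g|)e^{2\Lambda T}$.

2. For $a\ge-1$ and $\xi\in\mathbb R$, we have

$$e^\xi\ge(1+a)e^{\xi-a}\ge(1+a)(1+\xi-a)=1+(1+a)\xi-a^2.\tag{2.6}$$

Fix $\lambda>0$ such that $\lambda^2/32\ge1+\lambda\Lambda(m+1)+4\Lambda^2$. Given any weight $q=1+\gamma\cdot w_i$, take

$$\xi=\lambda(Y_{i+1}-Y_i),\qquad\theta=\frac\lambda8\varphi_N(Z_i)-\gamma,\qquad a=\frac{\theta\cdot w_i}{q}.$$

By (2.3) and (2.4), $|a|\le1$ for $n$ large. The scheme gives $\mathbb E_i[\xi]=-\lambda h_iF(X_i,Y_i,Z_i)$ and $\mathbb E_i[\xi w_i]=\lambda h_iZ_i$. Multiplying (2.6) by $q$, we get

$$\begin{aligned}\mathbb E_i[qe^\xi]&\ge1+\mathbb E_i\big[(1+(\gamma+\theta)\cdot w_i)\,\xi\big]-2\,\mathbb E_i|\theta\cdot w_i|^2\\&\ge1+h_i\Big(-\lambda F(X_i,Y_i,Z_i)+\frac{\lambda^2}8\varphi_N(Z_i)\cdot Z_i-2|\theta|^2\Big).\end{aligned}$$

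The three terms in the last bracket are controlled by

$$|F(X_i,Y_i,Z_i)|\le\Lambda(m+1)\Gamma_i^2,\qquad\varphi_N(Z_i)\cdot Z_i\ge|\varphi_N(Z_i)|^2,\qquad2|\theta|^2\le\frac{\lambda^2}{16}|\varphi_N(Z_i)|^2+4\Lambda^2\Gamma_i^2.$$

Since $|\varphi_N(Z_i)|^2\ge\Gamma_i^2/2-1$, the choice of $\lambda$ yields

$$\mathbb E_i[qe^\xi]\ge1+h_i(\Gamma_i^2-\lambda^2).$$

3. Set $\beta=e^{2\lambda m}$ and $G_i=e^{\lambda(Y_i+m)}\in[1,\beta]$. Multiplying the last inequality by $G_i$ gives $\mathbb E_i[qG_{i+1}]\ge G_i+h_i\Gamma_i^2-\beta\lambda^2h_i$. Thus (ii) holds with

$$S_i=1+\beta+\beta\lambda^2(T-t_i)-G_i,\qquad B=\beta(1+\lambda^2T).\qquad\square$$

### 2.2. Estimates on the gradient of the scheme

Let $\chi_i(x)=x+h_ib_\varepsilon(x)+\sigma_\varepsilon(x)\Delta W_i$. We have $Y_i=u_i(X_i)$ and $Z_i=v_i(X_i)$, where $u_n=g_\varepsilon$ and

$$u_i(x)=\mathbb E[u_{i+1}(\chi_i(x))]+h_iF(x,u_i(x),v_i(x)),\qquad h_iv_i(x)=\mathbb E[u_{i+1}(\chi_i(x))w_i].$$

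By backward induction, dominated convergence and the implicit function theorem, $u_i$ and $v_i$ are $C^1$ with bounded derivatives. At this stage the bounds may depend on $n$.

Define the row vector $P_i=\nabla u_i(X_i)$ and the matrix $A_i=\nabla\chi_i(X_i)-I$. The chain rule gives

$$P_i=\mathbb E_i\big[q_iP_{i+1}(I+A_i)\big]+h_i(\nabla_xF+\partial_yF\,P_i),\qquad q_i=1+\nabla_zF\cdot w_i,\tag{2.7}$$

where the derivatives of $F$ are taken at $(X_i,Y_i,Z_i)$. By (2.2), $q_i$ is a weight. Since $b_\varepsilon$ and $\sigma_\varepsilon$ are $K$-Lipschitz, we have

$$|\mathbb E_i[A_i]|\le Ch_i,\qquad\mathbb E_i|A_i|^2\le Ch_i,\qquad|\mathbb E_i[q_iA_i]|\le Ch_i\Gamma_i.\tag{2.8}$$

The third bound follows from the first two, (2.4) and the Cauchy–Schwarz inequality.

**Proposition 2.2.** *Set $\bar P_i=\mathbb E_i[P_{i+1}]$ and $V_i=\mathbb E_i|P_{i+1}-\bar P_i|^2$. For $n$ large and all $i$,*

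$$|P_i|\le C\qquad\text{and}\qquad\mathbb E_i\Big[\sum_{j=i}^{n-1}V_j\Big]\le C.$$

*Proof.* 1. For every unit vector $e$, (2.4) and (2.8) give

$$\mathbb E_i\big[q_i|(I+A_i)e|^2\big]=1+2e\cdot\mathbb E_i[q_iA_i]e+\mathbb E_i\big[q_i|A_ie|^2\big]\le1+Ch_i\Gamma_i.$$

Let $\ell_i=\big\||P_i|/\sqrt{S_i}\big\|_\infty$. By (2.5) and the bound $S_i\le B$,

$$\mathbb E_i\big[q_i|P_{i+1}|^2\big]\le\ell_{i+1}^2\,S_i\,(1-h_i\Gamma_i^2/B).$$

We multiply (2.7) by $e$, apply the Cauchy–Schwarz inequality with the positive weight $q_i$, and take the supremum over $e$:

$$(1-Kh_i)|P_i|\le\ell_{i+1}\sqrt{S_i}\,\Big(1+h_i\big(C\Gamma_i-\Gamma_i^2/B\big)\Big)^{1/2}+Kh_i.$$

The quadratic term dominates the linear one: $C\Gamma_i-\Gamma_i^2/B\le C^2B/4$. Since $S_i\ge1$, it follows that $\ell_i\le(1+Ch_i)\ell_{i+1}+Ch_i$. As $\ell_n\le K$, the discrete Gronwall lemma gives $\ell_i\le C$, and so $|P_i|\le C$.

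2. Let $D_i=q_i(I+A_i)-I$. By (2.4) and (2.8), $|\mathbb E_i[D_i]|\le Ch_i\Gamma_i$ and $\mathbb E_i|D_i|^2\le Ch_i\Gamma_i^2$. Equation (2.7) can be written

$$P_i-\bar P_i=\bar P_i\,\mathbb E_i[D_i]+\mathbb E_i\big[(P_{i+1}-\bar P_i)D_i\big]+h_i(\nabla_xF+\partial_yF\,P_i).$$

Using step 1 and Young's inequality, we obtain

$$|P_i|^2-|\bar P_i|^2\le C|P_i-\bar P_i|\le C\Gamma_i\big(h_i+\sqrt{h_iV_i}\big)\le\tfrac12V_i+Ch_i\Gamma_i^2.$$

Now $V_i=\mathbb E_i|P_{i+1}|^2-|\bar P_i|^2$. Together with (2.5) for $q=1$, this gives

$$\tfrac12V_i\le\mathbb E_i|P_{i+1}|^2-|P_i|^2+C\big(S_i-\mathbb E_i[S_{i+1}]\big).$$

The right-hand side telescopes under conditional expectation. Since $P$ and $S$ are bounded, the second claim follows. $\square$

### 2.3. Stability of the quadratic BSDE

This part does not involve the scheme. Let $\hat Y$ be continuous and adapted, and let $\hat Z$ and $r$ be progressively measurable, with $\mathbb E\int_0^T|\hat Z_s|^2ds<\infty$ and

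$$d\hat Y_t=-\big(f(X_t,\hat Y_t,\hat Z_t)-r_t\big)\,dt+\hat Z_t\,dW_t.\tag{2.9}$$

We set

$$y=Y-\hat Y,\qquad z=Z-\hat Z,\qquad y^*=\sup_{t\le T}|y_t|,\qquad\Xi=|y_T|+\int_0^T|r_s|\,ds.$$

Estimates of the following type are usually derived from Girsanov's theorem and the reverse Hölder inequality; see [1, 5]. We give a direct proof.

**Proposition 2.3.** *Assume that $|Y|\le M$, $|\hat Y|\le M$, and that $\Xi$ has moments of all orders. There exist $p\ge2$ and $C$, depending only on $K,L,M,T$, such that*

$$\|y^*\|_{2p}\le C\|\Xi\|_{2p},\qquad\mathbb E\int_0^T|z_s|^2ds\le C\,\mathbb E\Big[\Xi^2+(y^*)^2\Big(1+\int_0^T|\hat Z_s|^2ds\Big)\Big].$$

*Proof.* We omit the time variable. We have $dy=-\delta f\,dt+z\,dW$, where $\delta f=f(X,Y,Z)-f(X,\hat Y,\hat Z)+r$. By (1.3),

$$|\delta f|\le K|y|+\nu|z|+L|z|^2+|r|,\qquad\nu=L(1+2|Z|).\tag{2.10}$$

The same bound holds with $\hat Z$ in place of $Z$.

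1a. Let $\lambda\ge2$ and $G=e^{\lambda(Y+M)}\in[1,e^{2\lambda M}]$. Then $dG=\mu\,dt+\kappa\,dW$, with

$$\mu=G\Big(\frac{\lambda^2}2|Z|^2-\lambda f(X,Y,Z)\Big),\qquad\kappa=\lambda GZ.$$

For a constant $C_0$ depending only on $L$ and $M$,

$$\mu-\nu^2-\nu|\kappa|\ge G\Big(\frac{\lambda^2}2|Z|^2-C_0\lambda(1+|Z|^2)\Big).$$

We fix $\lambda=2C_0+2$, so that the right-hand side is at least $|Z|^2-C$. Next, we set $c=\frac12+2LM$ and fix an even integer $p\ge2c\lambda^2e^{4\lambda M}$. Then $2c/p\le1/4$ and $(2c/p)|\kappa|^2\le|Z|^2$. Therefore

$$\mu-\nu^2-\nu|\kappa|-\frac{2c}p|\kappa|^2\ge-C.\tag{2.11}$$

1b. With $U=pz+y\kappa$, Itô's formula gives

$$d(y^pe^G)=y^{p-2}e^G\Big(\frac12|U|^2-\frac p2|z|^2+y^2\mu-py\,\delta f\Big)dt+y^{p-1}e^GU\,dW.$$

By (2.10) and $|y|\le2M$, the bracket is at least

$$\frac12|U|^2+y^2(\mu-pK)-pc|z|^2-p\nu|y||z|-p|y||r|.$$

Since $p|z|\le|U|+|y||\kappa|$, we have

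$$pc|z|^2\le\frac14|U|^2+\frac{2c}p\,y^2|\kappa|^2,\qquad p\nu|y||z|\le\frac14|U|^2+y^2(\nu^2+\nu|\kappa|).$$

By (2.11), the bracket is thus at least $-C_1y^2-p|y||r|$ for some constant $C_1$. Hence the drift of $e^{C_1t}y_t^pe^{G_t}$ is at least $-C|y_t|^{p-1}|r_t|$. Its stochastic integral is a martingale, because $y$ and $G$ are bounded. Taking conditional expectations, we get

$$|y_t|^p\le C\,\mathbb E_t\big[(y^*)^{p-1}\Xi\big],\qquad 0\le t\le T.$$

Doob's $L^2$ inequality and Hölder's inequality now give

$$\|y^*\|_{2p}^{2p}\le C\,\mathbb E\big[(y^*)^{2p-2}\Xi^2\big]\le C\|y^*\|_{2p}^{2p-2}\|\Xi\|_{2p}^2.$$

This proves the first estimate.

2. The function $\Phi(u)=\cosh((2L+2)u)-1$ is nonnegative and satisfies $\frac12\Phi''-L|\Phi'|\ge2$. On $[-2M,2M]$, we also have $\Phi(u)\le Cu^2$ and $|\Phi'(u)|\le C|u|$. We apply Itô's formula to $\Phi(y)$ and use (2.10) with $\hat Z$ in place of $Z$:

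$$2\,\mathbb E\int_0^T|z|^2ds\le C\,\mathbb E\Big[y_T^2+\int_0^T|y|\big(|y|+(1+|\hat Z|)|z|+|r|\big)ds\Big].$$

The second estimate follows from Young's inequality. $\square$

## 3. Convergence analysis of the scheme

We return to the scheme of Definition 1.1. The martingale representation theorem defines a square integrable process $\hat Z$ through

$$Y^\pi_{i+1}=\mathbb E_i[Y^\pi_{i+1}]+\int_{t_i}^{t_{i+1}}\hat Z_s\,dW_s,\qquad i<n.\tag{3.1}$$

We set $\bar Z_s=Z_i^\pi$ for $s\in[t_i,t_{i+1})$, and $\Theta=1+\max_i|X_i^\pi|$. By (2.1), $\|\Theta\|_p\le C_p$ for all $p\ge1$.

### 3.1. Regularity of the scheme

**Proposition 3.1.** *For $n$ large, we have $|Y_i^\pi|\le m$ for all $i$, and $|\hat Z_s|+|\bar Z_s|\le C\Theta$ holds $ds\otimes d\mathbb P$-almost everywhere. Moreover, for all integers $p\ge1$,*

$$\mathbb E\Big[\Big(\int_0^T|\hat Z_s-\bar Z_s|^2ds\Big)^p\Big]\le C_ph^p.\tag{3.2}$$

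*Proof.* In steps 1 and 2 we prove the statement for the smoothed scheme of Section 2.1. There, $\hat Z$, $\bar Z$ and $\Theta$ denote the objects attached to that scheme. The bound on $Y_i$ is Proposition 2.1(i).

1. If $\psi$ is $C^1$ with bounded gradient, Itô's formula applied to the heat extension of $\psi$ gives Clark's formula

$$\psi(\Delta W_i)=\mathbb E[\psi(\Delta W_i)]+\int_{t_i}^{t_{i+1}}\mathbb E_s[\nabla\psi(\Delta W_i)]\,dW_s.$$

We apply it, conditionally on $\mathcal F_{t_i}$, to $Y_{i+1}=u_{i+1}(X_i+h_ib_\varepsilon(X_i)+\sigma_\varepsilon(X_i)\Delta W_i)$ and find

$$\hat Z_s=\mathbb E_s[P_{i+1}]\,\sigma_\varepsilon(X_i),\qquad s\in[t_i,t_{i+1}).$$

Thus $|\hat Z_s|\le C\Theta$ by Proposition 2.2. Itô's isometry gives $\mathbb E_i[Y_{i+1}\Delta W_i^\top]=h_i\bar P_i\sigma_\varepsilon(X_i)$, so that

$$h_i\big(Z_i-\bar P_i\sigma_\varepsilon(X_i)\big)=\mathbb E_i\big[(Y_{i+1}-\mathbb E_i[Y_{i+1}])(w_i-\Delta W_i^\top)\big].$$

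The conditional second moment of the first factor is at most $Ch_i(1+|X_i|)^2$. For the second factor, when $R=\log n\ge2$,

$$\mathbb E|w_i-\Delta W_i^\top|^2=2dh_i\int_0^\infty u^2\,\frac{e^{-(u+R)^2/2}}{\sqrt{2\pi}}\,du\le dh_ie^{-R^2/2}\le\frac{dh_i}n\le Ch_ih.$$

Therefore $|Z_i-\bar P_i\sigma_\varepsilon(X_i)|\le C\Theta\sqrt h$. We conclude that $|\bar Z_s|\le C\Theta$ and

$$|\hat Z_s-\bar Z_s|^2\le C\Theta^2(h+a_s),\qquad a_s=\big|\mathbb E_s[P_{i+1}]-\bar P_i\big|^2,\quad s\in[t_i,t_{i+1}).\tag{3.3}$$

2. The process $a$ is adapted and bounded by a constant, and $\mathbb E_j[a_s]\le V_j$ for $s\in[t_j,t_{j+1})$. For $t\in[t_i,t_{i+1})$, Proposition 2.2 then gives

$$\mathbb E_t\int_t^Ta_s\,ds\le Ch+h\,\mathbb E_t\Big[\sum_{j>i}V_j\Big]\le Ch.$$

Conditioning successively at the times $s_{p-1},\dots,s_1,0$, we obtain the usual energy inequality

$$\mathbb E\Big[\Big(\int_0^Ta_s\,ds\Big)^p\Big]=p!\;\mathbb E\int_{0<s_1<\dots<s_p<T}a_{s_1}\cdots a_{s_p}\,ds_1\cdots ds_p\le p!\,(Ch)^p.$$

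Estimate (3.2) follows from (3.3), the moment bounds on $\Theta$ and the Cauchy–Schwarz inequality.

3. We now fix $n$ and let $\varepsilon\to0$. The smoothed coefficients converge uniformly to $b,\sigma,g,f_N$, and they keep the same Lipschitz constants. A forward induction gives $X_i\to X_i^\pi$ in $L^2$. Since $Kh<1$, a backward induction in (1.4) gives $(Y_i,Z_i)\to(Y_i^\pi,Z_i^\pi)$ in $L^2$. By Itô's isometry, the integrands in (3.1) converge in $L^2(ds\otimes d\mathbb P)$. Along a subsequence, all these convergences hold almost everywhere. The pointwise bounds pass to the limit, and so does (3.2) by Fatou's lemma. $\square$

### 3.2. The scheme as a perturbed BSDE

Write $f_i=f_N(X_i^\pi,Y_i^\pi,Z_i^\pi)$. For $t\in[t_i,t_{i+1}]$, we set

$$\hat Y_t=Y_i^\pi-(t-t_i)f_i+\int_{t_i}^t\hat Z_s\,dW_s=\mathbb E_t[Y^\pi_{i+1}]+(t_{i+1}-t)f_i.\tag{3.4}$$

By (1.4) and (3.1), the two expressions agree, $\hat Y$ is continuous, and $\hat Y_{t_i}=Y_i^\pi$ for all $i$. The pair $(\hat Y,\hat Z)$ satisfies (2.9) with

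$$r_s=f(X_s,\hat Y_s,\hat Z_s)-f\big(X_i^\pi,Y_i^\pi,\varphi_N(Z_i^\pi)\big),\qquad s\in[t_i,t_{i+1}).$$

**Lemma 3.2.** *For $n$ large, $|\hat Y|\le3m$ and $\|\Xi\|_p\le C_p\sqrt h$ for all $p\ge2$.*

*Proof.* We have $h_i|f_i|=|Y_i^\pi-\mathbb E_i[Y^\pi_{i+1}]|\le2m$. The first claim thus follows from the second expression in (3.4).

Next, $\|g(X_T)-g(X_n^\pi)\|_p\le C_p\sqrt h$ by (2.1). For $s\in[t_i,t_{i+1})$, (1.3) and Proposition 3.1 give

$$|r_s|\le K|X_s-X_i^\pi|+K|\hat Y_s-Y_i^\pi|+C\Theta|\hat Z_s-\bar Z_s|+C\Theta|\bar Z_s-\varphi_N(\bar Z_s)|.$$

We check that the time integral of each term has $L^p$ norm at most $C_p\sqrt h$.

- For the first term, this is (2.1).
- For the second, we use the first expression in (3.4), the bounds $|f_i|\le C\Theta^2$ and $|\hat Z|\le C\Theta$, and the Burkholder–Davis–Gundy inequality. They give $\|\hat Y_s-Y_i^\pi\|_p\le C_p\sqrt h$.
- For the third, we use (3.2) and the Cauchy–Schwarz inequality.
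- The fourth vanishes unless $|\bar Z_s|>\rho N$. Since $N^{1/(2\alpha)}=\sqrt n$ and $1/n\le h/T$, it is at most
$$C\Theta|\bar Z_s|\Big(\frac{|\bar Z_s|}{\rho N}\Big)^{1/(2\alpha)}\le C\Theta^{2+1/(2\alpha)}\sqrt h.\qquad\square$$

### 3.3. Proof of Theorem 1.1

The error is finite for each $n$, so it suffices to consider $n$ large. We apply Proposition 2.3 to the pair $(\hat Y,\hat Z)$ of Section 3.2. With Lemma 3.2, its first estimate gives

$$\Big\|\max_i|Y_{t_i}-Y_i^\pi|\Big\|_4\le\|y^*\|_4\le C\sqrt h.$$

Since $|\hat Z|\le C\Theta$, its second estimate gives

$$\mathbb E\int_0^T|Z_s-\hat Z_s|^2ds\le C\big(\|\Xi\|_2^2+\|y^*\|_4^2\,\|\Theta\|_4^2\big)\le Ch.$$

Combining this with (3.2) for $p=1$, we obtain $\mathbb E\int_0^T|Z_s-\bar Z_s|^2ds\le Ch$. The theorem is proved. $\square$

**Remark 3.3.** The order $h$ cannot be improved. Take $d=1$, $X=W$, $f=0$ and $g=\sin$, so that $Z_t=e^{-(T-t)/2}\cos W_t$ is a martingale. As $Z_i^\pi$ is $\mathcal F_{t_i}$-measurable, $\mathbb E|Z_s-Z_i^\pi|^2\ge\mathbb E[Z_s^2]-\mathbb E[Z_{t_i}^2]$ for $s\ge t_i$. On uniform grids, the resulting lower bound for the squared error is asymptotic to $\frac h2\operatorname{Var}(\cos W_T)$.
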